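\documentclass[reqno,oneside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmM}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\XX{\mathcal{X}}
\def\LL{\mathcal{L}}
\def\area{{\mathrm{Area}}}
\def\dd{{\mathrm{d}}}
\numberwithin{equation}{section}

\begin{document}

\title[Stationary measures on Markov surfaces]{Stationary measures on Markov surfaces: a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The three Vieta involutions generate a random walk on each relative character variety of the four punctured sphere. Its stationary measures were classified by Cantat, Dupont and Martin-Baillon. We give a short proof of their theorem, in which the measure rigidity of Brown and Rodriguez Hertz is replaced by an inequality between Shannon entropies at three scales. From smooth ergodic theory, we only need the theorems of Oseledets and Pesin.
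\vspace{0.15cm}

\noindent{\sc R\'esum\'e.} Nous donnons une preuve courte du th\'eor\`eme de Cantat, Dupont et Martin-Baillon sur les mesures stationnaires des surfaces de Markov. Une in\'egalit\'e d'entropie \'el\'ementaire y remplace le th\'eor\`eme de rigidit\'e de Brown et Rodriguez Hertz.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Markov surfaces}
Given complex numbers $A$, $B$, $C$, $D$, let $S=S_{(A,B,C,D)}$ be the affine cubic surface on which the polynomial
\begin{equation}
P=x^2+y^2+z^2+xyz-Ax-By-Cz-D
\end{equation}
vanishes. It is the variety of ${\sf SL}_2(\C)$-characters of the four punctured sphere with boundary traces $a$, $b$, $c$, $d$, whenever
\begin{equation}\label{eq:traces}
\begin{gathered}
A=ab+cd,\quad B=bc+ad,\quad C=ac+bd,\\
D=4-a^2-b^2-c^2-d^2-abcd
\end{gathered}
\end{equation}
(see \cite{BG,CL}). The group $\Gamma=\Z/2\Z\star\Z/2\Z\star\Z/2\Z$ acts on $S$ through the Vieta involutions
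\begin{equation}
\begin{aligned}
s_x(x,y,z)&=(A-x-yz,\,y,\,z),\\
s_y(x,y,z)&=(x,\,B-y-zx,\,z),\\
s_z(x,y,z)&=(x,\,y,\,C-z-xy).
\end{aligned}
\end{equation}

\subsection{The symplectic measure}
Write $P_x$, $P_y$, $P_z$ for the partial derivatives of $P$. The smooth part of $S$ carries the nowhere vanishing $2$-form
\begin{equation}
\area=\frac{dy\wedge dz}{P_x}=\frac{dz\wedge dx}{P_y}=\frac{dx\wedge dy}{P_z},
\end{equation}
and each involution changes its sign. Suppose that $A$, $B$, $C$, $D$ are real. As in \cite{CDM}, the {\bf components} of $S(\R)$ are its isolated points and the closures of the connected components of its smooth part. When there is a unique bounded component, we call it $S(\R)_c$. If it has dimension $2$, the {\bf symplectic measure} $\nu_\R$ is the restriction of $\vert\area\vert$ to $S(\R)_c$, normalized to have mass $1$.

\subsection{Random dynamics}
Fix a probability measure $\mu$ on $\{s_x,s_y,s_z\}$. A probability measure $\nu$ on $S(\C)$ is {\bf stationary} if $\nu=\sum_s\mu(s)\,s_*\nu$. It is {\bf ergodic} if it is an extreme point of the set of stationary measures. Our purpose is to give a new proof of the following result of Cantat, Dupont and Martin-Baillon \cite{CDM}.

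\begin{thmM}
Assume that $\mu$ charges each of the three involutions. Let $(A,B,C,D)$ be any point of $\C^4$, and let $\nu$ be an ergodic stationary measure on $S(\C)$. Then $\nu$ is compactly supported and $\Gamma$-invariant. Either $\nu$ is the uniform measure on a finite orbit of $\Gamma$, or
\begin{itemize}
\item $A$, $B$, $C$, $D$ are real, and every solution $(a,b,c,d)$ of \eqref{eq:traces} lies in $[-2,2]^4$;
\item $S(\R)$ has exactly one bounded component, and it has dimension $2$;
\item $\nu=\nu_\R$.
\end{itemize}
\end{thmM}

\begin{rem}
The Main Theorem of \cite{CDM} places $A$, $B$, $C$, $D$ in $[-2,2]$. This is a misprint for $a$, $b$, $c$, $d$, as one sees from \cite[Corollary 3.3]{CDM}. It cannot be taken literally, since the symplectic measure of $S_{(0,0,0,3)}$ is invariant and ergodic.
\end{rem}

\subsection{Strategy}
The proof in \cite{CDM}, which extends a result of Chung \cite{Chung}, starts from an analysis of the birational dynamics at infinity. It then uses the classification of bounded orbits \cite{CL}, the ergodicity of $\nu_\R$ \cite{Goldman,PX}, the invariance principle \cite{Ledrappier,Crauel}, the proof of \cite[Theorem 9.1]{CD}, and above all the theorem of Brown and Rodriguez Hertz \cite{BRH}, which rests on an exponential drift argument. Later results of the same type rely on Roda's complex analogue of that theorem \cite{Roda,Nerriere}, or on sum-product estimates and a spectral gap, under an expansion hypothesis \cite{BZ}. We use none of these.

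The main point is Proposition~\ref{pro:transverse}. A non-invariant stationary measure has positive Furstenberg entropy $h$. Pull back a very small square by $n$ random maps. The result is a thin rectangle of the same area, and knowing the rectangle that contains a point gives $nh$ fewer bits than knowing the square. If the stable directions are random, two independent rectangles are transverse, and together they locate the point in a much smaller square. It follows that the entropy of $\nu$ at scale $2^{-k}$, sampled along an arithmetic progression, is a uniformly concave function of $k$. This is impossible for a non-decreasing function. As $n$ is fixed before $k$ tends to infinity, all the maps are essentially linear, and the same computation covers zero Lyapunov exponents.

Stable directions that are not random are treated in Section~\ref{par:stationary}. Compactness of the support follows from the triangle inequality and recurrence (Section~\ref{par:infinity}), and invariant measures are found by a direct computation (Sections~\ref{par:surfaces} and~\ref{par:invariant}). Apart from textbook facts, we quote only the theorem of Oseledets and Pesin's stable manifold theorem (Theorem~\ref{thm:pesin}).

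\subsection{Origin of the ideas}
Section~\ref{par:surfaces} redoes a computation of Benedetto and Goldman \cite{BG}. The rotations and Hamiltonian flows of Section~\ref{par:invariant} come from Goldman and Goldman--Xia \cite{Goldman,GX}; see also \cite{CDM,BM}. Lemma~\ref{lem:escape} is a form of Markov's descent (compare \cite{Bowditch}), and recurrence is used in the same way by Nerri\`ere \cite{Nerriere}. Section~\ref{par:stationary} is a streamlined version of the strategy of Cantat and Dujardin \cite[\S 9]{CD}. It takes the use of Liouville's theorem from \cite{CDM}, a lemma on tangencies from Bedford, Lyubich and Smillie \cite{BLS}, and a partition from Ma\~n\'e \cite{Mane}.

The comparison of Furstenberg entropy \cite{Furstenberg} with Lyapunov exponents goes back to Ledrappier \cite{Ledrappier}; for recent formulas involving dimensions, see \cite{BRH2,BL}. Our inequality is an entropy form of the familiar fact that one of two transverse projections retains half of the dimension, a principle which also appears in the multislicing method \cite{BH,BZ}. To our knowledge, playing it against Furstenberg entropy to obtain invariance is new.

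\section{The surfaces and their conics}\label{par:surfaces}

\subsection{The fibers of $x$}\label{par:conics}
For $t\neq\pm2$, the plane $\{x=t\}$ has affine coordinates
\[
u=y-\frac{2B-tC}{4-t^2},\qquad v=z-\frac{2C-tB}{4-t^2},
\]
in which its intersection with $S$ is the conic
\begin{equation}\label{eq:conic}
u^2+tuv+v^2=\frac{Q(t)}{4-t^2}.
\end{equation}
Here $Q$ is the monic quartic polynomial
\begin{align}
Q(t)&=(4-t^2)(D+At-t^2)+B^2+C^2-BCt\label{eq:Q}\\
&=(t^2-abt+a^2+b^2-4)(t^2-cdt+c^2+d^2-4).\label{eq:Qfactor}
\end{align}
On this plane, $P_y=2u+tv$ and $P_z=2v+tu$. So at a singular point of $S$, the coordinate $x$ is $\pm2$ or a root of $Q$. The three coordinates play the same role, hence $S$ has finitely many singular points.

On the same plane, $s_y(u,v)=(-u-tv,v)$ and $s_z(u,v)=(u,-v-tu)$. Thus $s_y\circ s_z$ is linear in $(u,v)$, preserves $u^2+tuv+v^2$, and has determinant $1$ and trace $t^2-2$. If $t=2\cos\theta$ with $\theta\in\C$, its eigenvalues are $e^{\pm2i\theta}$.

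\subsection{The bounded component}

\begin{lem}\label{lem:component}
Suppose that $A$, $B$, $C$, $D$ are real and that the smooth part of $S(\R)$ has a bounded connected component $\Sigma$. Then $\overline\Sigma$ is the only bounded component of $S(\R)$, and $a$, $b$, $c$, $d$ belong to $[-2,2]$.
\end{lem}

\begin{proof}
Since $x$ is not constant on $\Sigma$, it takes there a value $t_0\neq\pm2$ with $Q(t_0)\neq0$. The real conic above $t_0$ consists of smooth points of $S$, so one of its connected components lies in $\Sigma$. It is therefore an ellipse: $\vert t_0\vert<2$ and $Q(t_0)>0$. Let $J$ be the connected component of $t_0$ in $\{t\,;\ \vert t\vert<2,\ Q(t)>0\}$. All the ellipses above $J$ lie in $\Sigma$. Their major semi-axes have square $2Q(t)/((4-t^2)(2-\vert t\vert))$, so $Q(t)=O((4-t^2)^2)$ on $J$.

Hence $Q$ vanishes at both ends of $J$, and an end equal to $\pm2$ is a multiple root. As $Q$ is a monic quartic which is positive on $J$, it has four real roots $t_1\leq t_2<t_3\leq t_4$, and $J=\,]t_2,t_3[$. This determines $J$, so $\Sigma$ is unique. An isolated point of $S(\R)$ would be isolated in its conic, and would lie above a root of $Q$ in $]-2,2[$ near which $Q\leq0$. There is no such root, because the only local maximum of $Q$ is in $J$.

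If $t_4>2$, then $t_3$ is a simple root, so $t_3<2$ and $Q(2)<0$. But $Q(\pm2)=(B\mp C)^2\geq0$. Thus $t_4\leq2$, and likewise $t_1\geq-2$. Write $a=2\cos\alpha$ and $b=2\cos\beta$ with $\alpha,\beta\in\C$. The first factor of \eqref{eq:Qfactor} has roots $2\cos(\alpha\pm\beta)$, so $\alpha\pm\beta$ are real and $a,b\in[-2,2]$. The second factor gives $c,d\in[-2,2]$.
\end{proof}

\section{Invariant measures with compact support}\label{par:invariant}

\begin{pro}\label{pro:invariant}
Let $\nu$ be a $\Gamma$-invariant probability measure on $S(\C)$, with compact support $K$ and without atoms. Then the three items of the Main Theorem hold.
\end{pro}

\begin{proof}
{\bf Step 1.--} {\sl Algebraic curves have measure zero.} Otherwise, some irreducible curve has positive mass. Its images under $\Gamma$ have the same mass and meet in finite sets, so they are finitely many. Among all branches at infinity of these curves, choose one along which a coordinate has a pole of the largest possible order. Up to permuting the coordinates, the orders of the poles along this branch satisfy $m_x\geq m_y\geq m_z$. We have $m_y>0$, because the equation of $S$ bounds $x$ when $y$ and $z$ are bounded. Then $C-z-xy$ has a pole of order $m_x+m_y>m_x$, and the image of the branch under $s_z$ contradicts our choice.

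{\bf Step 2.--} {\sl The support is real.} If $t\notin[-2,2]$, the eigenvalues of $s_y\circ s_z$ on $\{x=t\}$ do not have modulus $1$. The only bounded two-sided orbit in this plane is then $u=v=0$, and this point is on $S$ only if $Q(t)=0$. So the points of $K$ with $x\notin[-2,2]$ form a finite open subset of $K$, which is empty since $\nu$ has no atom. By symmetry, $K\subset[-2,2]^3$. For $q=(x,y,z)$ in $K$, the number $A=x+x(s_x(q))+yz$ is real. So are $B$ and $C$, and then $D$.

{\bf Step 3.--} {\sl The measure is symplectic.} The vector field $X_x=P_z\partial_y-P_y\partial_z$ is tangent to $S$, and preserves $\area$ because $\iota_{X_x}\area=-dx$. On the real plane $\{x=2\cos\theta\}$, with $0<\theta<\pi$, its flow is the group of rotations of the positive quadratic form in \eqref{eq:conic}. The map $s_y\circ s_z$ is the rotation by $\pm2\theta$, and generates a dense subgroup if $\theta\notin\pi\Q$. By Step 1, the countably many planes with $\theta\in\pi\Q$ have measure zero. So almost all conditional measures of $\nu$ with respect to $x$ are invariant under the flow of $X_x$, and so is $\nu$.

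The same holds for the fields $X_y$ and $X_z$ obtained by cyclic permutation. These three fields span the tangent plane at each smooth point of $S(\R)$. Thus the density of $\nu$ with respect to $\vert\area\vert$, viewed as a distribution, has zero differential: it is constant on each connected component of the smooth part. A component on which this constant is positive is contained in $K$, hence is bounded. Lemma~\ref{lem:component} concludes the proof.
\end{proof}

\section{Dynamics at infinity}\label{par:infinity}

\subsection{Three escaping regions}
Let $\Vert q\Vert=\max(\vert x\vert,\vert y\vert,\vert z\vert)$ and $R=3+\max(\vert A\vert,\vert B\vert,\vert C\vert)$. Set
\[
V_z=\{(x,y,z)\in S(\C)\,;\ \vert x\vert\geq R,\ \vert y\vert\geq R,\ \vert z\vert\leq\max(\vert x\vert,\vert y\vert)\},
\]
and define $V_x$ and $V_y$ by permuting the coordinates.

\begin{lem}\label{lem:escape}
The complement of $V_x\cup V_y\cup V_z$ in $S(\C)$ is bounded. If $q\in V_{i_1}$ and $g=s_{i_n}\cdots s_{i_1}$ is a reduced word, then $\Vert g(q)\Vert\geq2^n\Vert q\Vert$.
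\end{lem}

\begin{proof}
If two coordinates of $q$ have modulus at least $R$, then $q\in V_i$, where $i$ is a coordinate of smallest modulus. Otherwise two coordinates are bounded by $R$, and the equation of $S$ bounds the third one. Now, for $q\in V_z$,
\[
\vert C-z-xy\vert\geq(R-1-\vert C\vert)\Vert q\Vert\geq2\Vert q\Vert .
\]
So $\Vert s_z(q)\Vert\geq2\Vert q\Vert$ and $s_z(q)\in V_x\cap V_y$. The second assertion follows by symmetry and induction.
\end{proof}

\subsection{Compactness of the support}\label{par:process}
From now on, $\mu$ charges the three involutions. Let $\Omega=\{s_x,s_y,s_z\}^\N$, with the measure $\mu^\N$. For $\omega=(f_0,f_1,\ldots)$, write $f^n_\omega=f_{n-1}\cdots f_0$.

This random walk on the non-amenable group $\Gamma$ is transient (see \cite{Woess}). So, almost surely, the length of the reduced word representing $f^n_\omega$ tends to infinity, and its rightmost letter is eventually constant. Let $\Omega_i$ be the set of $\omega$ for which the length tends to infinity and this letter is $s_i$. Inserting $s_i$ at the beginning of a sequence of $\Omega_j$, with $j\neq i$, gives a sequence of $\Omega_i$. Hence the three sets $\Omega_i$ have positive measure. By Lemma~\ref{lem:escape},
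\begin{equation}\label{eq:escape}
\Vert f^n_\omega(q)\Vert\longrightarrow\infty\qquad\text{for all }\omega\in\Omega_i\text{ and }q\in V_i .
\end{equation}

A stationary measure $\nu$ defines a stationary process $(f_n,q_n)_{n\in\Z}$. The $f_n$ are independent with law $\mu$, the point $q_n$ has law $\nu$ and is independent of $(f_k)_{k\geq n}$, and $q_{n+1}=f_n(q_n)$. We denote by $\XX$ the probability space of its trajectories, by $F\colon\XX\to\XX$ the shift, and by $\omega$ the sequence $(f_n)_{n\geq0}$. If $\nu$ is ergodic, so is $F$ (see \cite[Chapter I]{Kifer}).

\begin{pro}\label{pro:compact}
Every stationary measure on $S(\C)$ has compact support.
\end{pro}

\begin{proof}
By Poincar\'e recurrence, the probability that $q_n$ tends to infinity is zero. By \eqref{eq:escape}, it is at least $\mu^\N(\Omega_i)\,\nu(V_i)$. So $\nu(V_i)=0$ for each $i$, and Lemma~\ref{lem:escape} applies.
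\end{proof}

\section{Entropy and transverse stable directions}\label{par:entropy}

In this section and in Sections~\ref{par:pesin} to~\ref{par:nonrandom}, $\nu$ is an ergodic stationary measure without atoms. Logarithms are in base $2$. We write $H$ for Shannon entropy and $I$ for mutual information.

\subsection{Lyapunov exponents}
Let $\pi\colon M\to S(\C)$ be the minimal resolution of singularities. The map $\pi$ is proper, the action of $\Gamma$ lifts to $M$, and $\nu$ lifts too, since it does not charge the singular points. We keep the same notation on $M$. The support $K\subset M$ of $\nu$ is compact, and it is $\Gamma$-invariant because $\mu(s)s_*\nu\leq\nu$ for each involution $s$.

Fix a hermitian metric on $M$, used to measure tangent vectors, and a smooth embedding of $M$ as a closed submanifold of some $\R^N$. We denote by $\vert p-q\vert$ the euclidean distance, and by $[q]_k$ the dyadic cube of side $2^{-k}$ in $\R^N$ that contains $q$.

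The theorem of Oseledets gives two Lyapunov exponents. Their sum is the limit of $\frac1n\log\vert\det D_{q_0}f^n_\omega\vert$. This determinant has modulus $\Vert\area\Vert_{q_0}/\Vert\area\Vert_{q_n}$, so the limit is $0$ by recurrence. We call the exponents $\lambda\geq0$ and $-\lambda$. If $\lambda>0$, then for almost every $(\omega,q)$ there is a {\bf stable direction} $E^s_\omega(q)\subset T_qM$: the quantity $\frac1n\log\Vert D_qf^n_\omega(v)\Vert$ tends to $-\lambda$ for non-zero $v$ in this complex line, and to $\lambda$ for $v$ outside it.

\begin{lem}\label{lem:dichotomy}
If $\lambda>0$, one of the following holds.
\begin{enumerate}
\item[(T)] $E^s_\omega(q)\neq E^s_{\omega'}(q)$ for $\mu^\N\otimes\mu^\N\otimes\nu$-almost every $(\omega,\omega',q)$.
\item[(N)] There is a measurable line field $E$ such that $E^s_\omega(q)=E(q)$ for $\mu^\N\otimes\nu$-almost every $(\omega,q)$.
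\end{enumerate}
\end{lem}

\begin{proof}
Let $\rho(q)$ be the largest mass of an atom in the law of $\omega\mapsto E^s_\omega(q)$. If $\rho=0$ almost everywhere, (T) holds. Otherwise, take a typical $q$ with $\rho(q)>0$ and a line $\ell$ for which the event $\{E^s_\omega(q)=\ell\}$ has positive probability. Since stable directions are equivariant, the conditional probability of this event given $f_0,\ldots,f_{n-1}$ is at most $\rho(f^n_\omega(q))$. By martingale convergence, $\rho(f^n_\omega(q))$ tends to $1$ almost surely on the event. Birkhoff's theorem then gives $\int\rho\,\dd\nu=1$, which is (N).
\end{proof}

\subsection{Furstenberg entropy}
The {\bf Furstenberg entropy} of $\nu$ is $h=I(q_1;f_0)$. The law of $q_1$ given $f_0=s$ is $s_*\nu$, so {\sl $h=0$ if and only if $\nu$ is $\Gamma$-invariant}. Moreover,
\begin{equation}\label{eq:nh}
I(q_n;f_0,\ldots,f_{n-1})=\sum_{j=0}^{n-1}I(q_n;f_j\mid f_{j+1},\ldots,f_{n-1})=nh .
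\end{equation}
Indeed, given $f_{j+1},\ldots,f_{n-1}$, the points $q_n$ and $q_{j+1}$ determine each other, and the pair $(f_j,q_{j+1})$ is independent of these letters.

\subsection{The entropy inequality}
For $g,g'\in\Gamma$ and $q\in K$, set
\[
\sigma_{g,g'}(q)=\min_{v\in T_qM,\ \Vert v\Vert=1}\ \max\big(\Vert D_qg(v)\Vert,\Vert D_qg'(v)\Vert\big).
\]

\begin{lem}\label{lem:counting}
There is a constant $\kappa$ with the following property. Let $q$ be a random point of law $\nu$. For all $g,g'\in\Gamma$ and $j\in\Z$, and all $k$ large enough,
\[
H\big([q]_{k+j}\;\big\vert\;[g(q)]_k,[g'(q)]_k\big)\leq\kappa+N\int\log^+\frac{2^j}{\sigma_{g,g'}}\,\dd\nu .
\]
\end{lem}

\begin{proof}
Let $p,q\in K$ satisfy $[g(p)]_k=[g(q)]_k$ and $[g'(p)]_k=[g'(q)]_k$. As $g^{-1}$ is Lipschitz on $K$, the distance $\vert p-q\vert$ tends to $0$ uniformly as $k\to\infty$. As $g$ and $g'$ are $C^1$, we get for large $k$
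\[
\vert p-q\vert\leq\kappa_0\,2^{-k}/\sigma_{g,g'}(q),
\]
where $\kappa_0$ depends only on $N$ and on the comparison between the hermitian and euclidean metrics along $K$. For a given $q$, the points $p$ therefore lie in at most $(2+2\kappa_02^j/\sigma_{g,g'}(q))^N$ cubes of side $2^{-k-j}$. The conditional entropy is at most the mean of the logarithm of this number.
\end{proof}

\begin{pro}\label{pro:transverse}
If $\lambda=0$, or if $\lambda>0$ and {\rm (T)} holds, then $h=0$.
\end{pro}

\begin{proof}
Let $q$, $\omega$, $\omega'$ be independent, with laws $\nu$, $\mu^\N$, $\mu^\N$. For $n\geq1$, set $g=f^n_\omega$, $g'=f^n_{\omega'}$ and $m=\lfloor n\lambda\rfloor$.

{\bf Step 1.--} Almost surely,
\begin{equation}\label{eq:sigma}
\lim_{n\to\infty}\tfrac1n\log\sigma_{g,g}(q)=-\lambda,\qquad\liminf_{n\to\infty}\tfrac1n\log\sigma_{g,g'}(q)\geq\lambda .
\end{equation}
The first limit is part of the theorem of Oseledets, and it implies the second one if $\lambda=0$. Under (T), unit vectors $e\in E^s_\omega(q)$ and $e'\in E^s_{\omega'}(q)$ form a basis of $T_qM$. Any unit vector is $v=\alpha e+\beta e'$, with $\alpha$, $\beta$ bounded in terms of this basis and $\max(\vert\alpha\vert,\vert\beta\vert)\geq1/2$. If $\vert\beta\vert\geq1/2$, then
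\[
\Vert D_qg(v)\Vert\geq\tfrac12\Vert D_qg(e')\Vert-\vert\alpha\vert\,\Vert D_qg(e)\Vert\geq2^{n\lambda-o(n)},
\]
uniformly in $v$. If $\vert\alpha\vert\geq1/2$, use $g'$ instead.

{\bf Step 2.--} Consider the four random cubes
\[
U=[q]_{k-m},\qquad V=[q]_{k+m},\qquad Y=[g(q)]_k,\qquad Y'=[g'(q)]_k ,
\]
and set $H_k=H([q]_k)$. Write $H^*$ for entropy conditioned on the first $n$ letters of $\omega$ and of $\omega'$. These letters take finitely many values and are independent of $q$. The sequences in \eqref{eq:sigma} are uniformly bounded. So Lemma~\ref{lem:counting}, applied with $j=-m$ and $j=m$, and dominated convergence give a sequence $\varepsilon_n\to0$ such that
\begin{equation}\label{eq:small}
H^*(U\mid Y)\leq n\varepsilon_n,\qquad H^*(V\mid Y,Y')\leq n\varepsilon_n
\end{equation}
for all $k\geq k_0(n)$. Next, $g(q)$ has law $\nu$, so $H^*(Y)=H_k-I(Y;f_0,\ldots,f_{n-1})$. As $k\to\infty$, this mutual information increases to $nh$, by \eqref{eq:nh}. After increasing $k_0(n)$, we have
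\begin{equation}\label{eq:deficit}
H^*(Y)\leq H_k-nh+1 .
\end{equation}

{\bf Step 3.--} Set $\Delta_k=H_{k+m}-H_k\geq0$. By \eqref{eq:small} and \eqref{eq:deficit},
\[
H^*(Y\mid U)=H^*(Y)+H^*(U\mid Y)-H^*(U)\leq\Delta_{k-m}-nh+1+n\varepsilon_n ,
\]
and the same bound holds for $Y'$. Therefore
\begin{align*}
\Delta_k+\Delta_{k-m}=H^*(V\mid U)&\leq H^*(Y\mid U)+H^*(Y'\mid U)+H^*(V\mid Y,Y')\\
&\leq2\Delta_{k-m}-2nh+2+3n\varepsilon_n .
\end{align*}
If $h>0$, fix $n$ such that $2nh\geq3+3n\varepsilon_n$. Then $\Delta_k\leq\Delta_{k-m}-1$ for all $k\geq k_0(n)$. This is absurd if $m=0$, and contradicts $\Delta_k\geq0$ if $m>0$.
\end{proof}

\section{Stable manifolds and classification of stationary measures}\label{par:stationary}

It remains to treat case (N), so we assume $\lambda>0$ until the end of Section~\ref{par:nonrandom}. We shall see that a stable manifold contains only countably many typical points, and deduce that $h=0$.

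\subsection{Stable manifolds}\label{par:pesin}
An {\bf entire curve} will mean the image of an injective holomorphic immersion $\psi\colon\C\to M$ such that $\pi\circ\psi$ is not constant. For $\omega\in\Omega$ and $q\in K$, set
\[
W_\omega(q)=\Big\{p\in M\,;\ \limsup_{n\to\infty}\tfrac1n\log\vert f^n_\omega(p)-f^n_\omega(q)\vert<0\Big\}.
\]
For a given $\omega$, two of these sets are equal or disjoint, and their points have bounded forward orbits.

\begin{thm}[Pesin]\label{thm:pesin}
There is a measurable function $r\colon\XX\to\,]0,1]$, with $r/2\leq r\circ F\leq2r$, such that for almost every trajectory $\xi=(f_n,q_n)$:
\begin{enumerate}
\item $W_\omega(q_0)$ is an entire curve, tangent to $E^s_\omega(q_0)$ at $q_0$;
\item if $\vert f^n_\omega(p)-q_n\vert\leq r(F^n\xi)$ for all $n\geq0$, then $p\in W_\omega(q_0)$.
\end{enumerate}
\end{thm}

This is the usual stable manifold theorem, in its holomorphic form (see \cite[\S 7, Proposition 7.8]{CD}). It is generally stated on a compact manifold, so we recall why the compactness of $K$ suffices. The Oseledets--Pesin reduction only involves the linear cocycle. Combined with a finite holomorphic atlas around $K$, it gives Pesin charts \cite[Theorems S.2.10 and S.3.1]{KH}. These are uniformly Lipschitz holomorphic embeddings of the bidisk, centered at $q_0$ and covering the ball of radius $r(\xi)$, in which $f_0$ is $C^1$-close to a uniformly hyperbolic diagonal map.

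By the Hadamard--Perron theorem \cite[Theorem 6.2.8]{KH}, the points whose forward orbits stay in the charts form a graph $G_\xi$, tangent to $E^s_\omega(q_0)$ and uniformly contracted. It is holomorphic, as a limit of holomorphic graphs. This gives (2). Since $\log r(F^n\xi)=o(n)$, the set $W_\omega(q_0)$ is the increasing union of the disks $(f^n_\omega)^{-1}(G_{F^n\xi})$. It is thus a simply connected open Riemann surface. The derivatives of these parametrized disks at $q_0$ tend to infinity, so it is isomorphic to $\C$ by the Schwarz lemma. This gives (1).

\subsection{Tangencies between entire curves}

\begin{lem}\label{lem:unique}
If two entire curves have uncountably many points in common, they are equal, and their parametrizations differ by an affine map.
\end{lem}

\begin{proof}
Let $\psi_1$, $\psi_2$ be the parametrizations. The non-isolated points of $\{(t_1,t_2)\,;\ \psi_1(t_1)=\psi_2(t_2)\}$ form a non-empty closed subset of $\C^2$. At such a point the two germs of curves coincide, so this subset is the graph of a biholomorphism between two open subsets of $\C$. Gluing two copies of $\C$ along it gives a connected Riemann surface $L$, which is Hausdorff because the graph is closed. This surface contains $\C$ and has a non-constant holomorphic map to $\C^3$, so its universal cover is $\C$. Each of the two inclusions $\C\to L$ lifts to an injective entire function, which is onto. Hence both inclusions are isomorphisms.
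\end{proof}

In particular, the tangent lines of an entire curve do not depend on its parametrization. The next lemma is a variant of \cite[Lemma 6.4]{BLS}.

\begin{lem}\label{lem:tangency}
Let $\LL$ be a family of pairwise disjoint entire curves, and let $W$ be an entire curve that does not belong to $\LL$. The points at which $W$ is tangent to a member of $\LL$ form a countable set.
\end{lem}

\begin{proof}
Cover $W$ by countably many pieces, each of which is the axis $\{t=0\}$ in a holomorphic chart $(s,t)$. At a tangency point $(s_0,0)$, the member of $\LL$ is locally a graph $t=\varphi(s)$. Here $\varphi$ is holomorphic and $\vert\varphi\vert<1$ on a disk $O\ni s_0$ with rational center and radius, and $\varphi(s_0)=\varphi'(s_0)=0$. By Lemma~\ref{lem:unique}, $\varphi$ is not identically zero. Two such graphs over the same disk are equal or disjoint.

If there are uncountably many tangencies, then uncountably many of them share the chart and the disk $O$. One of these, given by $(s_0,\varphi)$, is a limit of others, given by $(s_j,\varphi_j)$ with $s_j\neq s_0$. For large $j$ we have $\varphi(s_j)\neq0=\varphi_j(s_j)$, so $\varphi-\varphi_j$ does not vanish on $O$. Apply Harnack's gradient estimate to the positive harmonic function $\log(2/\vert\varphi-\varphi_j\vert)$ at the point $s_j$, where $\varphi_j$ and $\varphi_j'$ vanish. We obtain
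\[
\left\vert\frac{\varphi'(s_j)}{\varphi(s_j)}\right\vert\leq\kappa_1\log\frac{2}{\vert\varphi(s_j)\vert},
\]
with $\kappa_1$ independent of $j$. Since $\varphi$ has a zero of finite order at $s_0$, the left side grows like $1/\vert s_j-s_0\vert$ and the right side only like $\log(1/\vert s_j-s_0\vert)$. This is a contradiction.
\end{proof}

\subsection{Coding}
The following construction is Ma\~n\'e's \cite{Mane}.

\begin{lem}\label{lem:coding}
There is a random variable $\eta_0$ on $\XX$, with countably many values and finite entropy, which determines $f_0$ and has the following property. Set $\eta_n=\eta_0\circ F^n$. If two trajectories $\xi$, $\xi'$ in a suitable set of full measure satisfy $\eta_n(\xi)=\eta_n(\xi')$ for all $n\geq0$, then $\omega'=\omega$ and $q_0'\in W_\omega(q_0)$.
\end{lem}

\begin{proof}
Choose $\delta>0$ such that $\Lambda=\{r\geq\delta\}$ has positive measure, and let $\tau$ be the first return time to $\Lambda$. Choose integers $k_1$ and $l\geq0$ such that $\sqrt N\,2^{-k_1}\leq\delta$ and the three involutions are $2^l$-Lipschitz on $K$. Set
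\[
\eta_0=\big(f_0,\ \tau,\ [q_0]_{k_1+(l+1)\tau}\big)\ \text{ on }\Lambda,\qquad\eta_0=f_0\ \text{ outside }\Lambda .
\]
By Kac's lemma, $\tau{\bf 1}_\Lambda$ is integrable, hence has finite entropy. Given $\tau$, the cube takes $2^{O(\tau)}$ values. So $H(\eta_0)<\infty$.

Let $\xi$ and $\xi'$ be as in the statement. If $F^n\xi\in\Lambda$ has return time $\tau$, then for $0\leq j<\tau$
\[
\vert q'_{n+j}-q_{n+j}\vert\leq2^{lj}\,\delta\,2^{-(l+1)\tau}\leq\delta\,2^{-j}\leq r(F^{n+j}\xi).
\]
So Theorem~\ref{thm:pesin}(2) applies from the first visit to $\Lambda$ onwards, and $\vert q_n'-q_n\vert$ tends to $0$ exponentially fast.
\end{proof}

\subsection{Non-random stable directions}\label{par:nonrandom}

\begin{pro}\label{pro:nonrandom}
If $\lambda>0$ and {\rm (N)} holds, then $h=0$.
\end{pro}

\begin{proof}
{\bf Step 1.--} {\sl A stable manifold contains countably many typical points.} Let $Z_0\subset\Omega\times K$ be a Borel set of full measure on which $W_\omega(q)$ is an entire curve tangent to $E(q)$ at $q$. For each $i\in\{x,y,z\}$, Fubini's theorem provides $\omega^i\in\Omega_i$ such that $(\omega^i,q)\in Z_0$ for $\nu$-almost every $q$. Let $Z$ be the set of $(\omega,q)\in Z_0$ such that the three pairs $(\omega^i,q)$ are in $Z_0$. It has full measure.

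Fix $(\omega,q)\in Z$ and set $W=W_\omega(q)$. By Liouville's theorem $\pi(W)$ is unbounded, so it meets some $V_i$. By \eqref{eq:escape}, $W$ contains a point whose orbit under $\omega^i$ is unbounded. Hence $W$ does not belong to the family of pairwise disjoint entire curves
\[
\LL=\{W_{\omega^i}(p)\,;\ (\omega^i,p)\in Z_0\}.
\]
If $p\in W$ and $(\omega,p)\in Z$, the curves $W=W_\omega(p)$ and $W_{\omega^i}(p)$ are both tangent to $E(p)$ at $p$. By Lemma~\ref{lem:tangency}, there are only countably many such points $p$.

{\bf Step 2.--} {\sl The future of a process of finite entropy determines $q_0$.} By Step 1 and Lemma~\ref{lem:coding}, the conditional law of $q_0$ given $(\eta_n)_{n\geq0}$ is almost surely carried by a countable set. Let $p_0$ be its heaviest atom, ties being broken by the lexicographic order of $\R^N$. Then $p_0$ is a measurable function of $(\eta_n)_{n\geq0}$, and the event $\Lambda'=\{q_0=p_0\}$ has positive probability.

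Set $\zeta_0=(\eta_0,{\bf 1}_{\Lambda'})$ and $\zeta_n=\zeta_0\circ F^n$. Then $H(\zeta_0)<\infty$, and $q_0$ is almost surely a function of $(\zeta_n)_{n\geq0}$. Indeed, this sequence reveals $\omega$ and the first time $n\geq0$ at which the trajectory visits $\Lambda'$, which exists by ergodicity. At that time $q_n=p_0\circ F^n$ is known, and so is $q_0=(f^n_\omega)^{-1}(q_n)$.

{\bf Step 3.--} By stationarity $q_n$ is a function of $(\zeta_k)_{k\geq n}$, while $f_k$ is a function of $\zeta_k$. Equation~\eqref{eq:nh} and the chain rule give
\begin{align*}
nh&\leq I\big((\zeta_k)_{k\geq n}\,;\,\zeta_0,\ldots,\zeta_{n-1}\big)\\
&=H(\zeta_0,\ldots,\zeta_{n-1})-n\,H(\zeta_0\mid\zeta_1,\zeta_2,\ldots).
\end{align*}
The right side is $o(n)$, because $\frac1nH(\zeta_0,\ldots,\zeta_{n-1})$ converges to $H(\zeta_0\mid\zeta_1,\zeta_2,\ldots)$ for every stationary process with $H(\zeta_0)<\infty$. Thus $h=0$.
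\end{proof}

\subsection{Proof of the Main Theorem}
Let $\nu$ be an ergodic stationary measure on $S(\C)$. Its support is compact by Proposition~\ref{pro:compact}.

Suppose that $\nu$ has atoms. Those of maximal mass form a finite set, and the relation $\nu(\{q\})=\sum_s\mu(s)\nu(\{s(q)\})$ shows that this set is $\Gamma$-invariant. The uniform measure on one of its orbits is stationary and is bounded by a multiple of $\nu$. By extremality, it is equal to $\nu$.

Suppose that $\nu$ has no atom. Lemma~\ref{lem:dichotomy} and Propositions~\ref{pro:transverse} and~\ref{pro:nonrandom} show that $h=0$ in all cases. So $\nu$ is $\Gamma$-invariant, and Proposition~\ref{pro:invariant} gives the three items of the theorem. \qed

\end{document}
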